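# Building covering executions backwards: a short proof of exact bounds for reconfigurable and lossy broadcast networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertrand, Bouyer and Majumdar proved that reconfigurable and lossy broadcast networks cover the same states. They also proved that linearly many nodes and quadratically many steps suffice, and that these orders are optimal. We give a short proof that builds the covering execution from its end. It needs no copycat lemma and no invariant about the communication graph. It also gives the exact worst case: for protocols with $N$ states, the cutoff is $N$ and the covering length is $\lfloor (N+1)^2/4\rfloor-1$.

## 1. Known results and what is new

Broadcast networks were introduced by Delzanno, Sangnier and Zavattaro [5]. Delzanno, Sangnier, Traverso and Zavattaro [4] showed that, when the communication graph can be reconfigured, a saturation procedure computes the set $S$ of coverable states.

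Bertrand, Bouyer and Majumdar [3] introduced a lossy semantics, in which the graph is fixed and each message reaches either all neighbours of its sender or none. Their main theorem [3, Lemma 3.4 and Theorems 3.2, 3.5, 3.8] says the following about protocols with $N$ states.

- The set of coverable states is $S$ under both semantics.
- Under either semantics, a coverable target has a covering execution with at most $2N$ nodes and $2N^2$ steps.
- For odd $N$, some protocol requires $(N+1)/2$ nodes and $(N-1)(N+9)/8$ steps.

We know of no later improvement and of no other proof. We prove the following stronger statement from the definitions, which are recalled in Section 2.

**Theorem.** *Consider a protocol with $n$ non-initial states and saturation set $S$, and a set $F$ of states.*

1. *$F$ is coverable under the reconfigurable semantics if and only if it is coverable under the lossy semantics, if and only if $F\cap S\neq\emptyset$.*
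2. *In that case, under either semantics, some covering execution has both at most $n+1$ nodes and at most $n+\lfloor n^2/4\rfloor$ steps.*
3. *For every $n\ge0$ and under both semantics, each of these two bounds is attained by a protocol with one initial state. The protocol attaining the bound on steps also requires $\lceil n/2\rceil+1$ nodes.*

If anything is coverable then $n\le N-1$. The worst cases over protocols with $N$ states are therefore as follows.

| | Lower bound in [3] | Upper bound in [3] | Exact value |
|---|---|---|---|
| Cutoff (fewest nodes) | about $N/2$ | $2N$ | $N$ |
| Covering length (fewest steps) | about $N^2/8$ | $2N^2$ | $\lfloor (N+1)^2/4\rfloor-1$ |

The main contribution is the proof in Section 3, and the exact values are a by-product. Section 5 compares that proof with the original.

## 2. Definitions

We use the model of [3]. A *protocol* $(Q,I,\Sigma,\Delta)$ has a finite set of states $Q$, initial states $I\subseteq Q$ and a finite alphabet $\Sigma$. Its transitions $\Delta$ are *broadcasts* $p\xrightarrow{!a}q$ and *receptions* $p\xrightarrow{?a}q$, with $a\in\Sigma$. As in [3], protocols are *complete for receptions*: every state has an outgoing $?a$ transition for every letter $a$.

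A *configuration* is a finite undirected graph without loops whose nodes are labelled by states. In a *step*, one node takes a broadcast transition, labelled $!a$ say. There are two kinds of step.

- If the message is *delivered*, each neighbour of the sender takes a $?a$ transition, and the remaining nodes keep their states.
- If the message is *lost*, all nodes other than the sender keep their states.

A *lossy run* is a finite sequence of steps on a fixed graph. A *reconfigurable run* is a finite sequence of delivered steps, after each of which the edges may change arbitrarily. Every lossy run gives a reconfigurable run with the same nodes, states and length: remove all edges for the duration of each lost step. So it suffices to prove upper bounds for lossy runs and lower bounds for reconfigurable runs.

A run *starts in* $J\subseteq Q$ if all labels of its first configuration lie in $J$. An *execution* is a run that starts in $I$. It *covers* $F$ if some node ends in a state of $F$.

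**Saturation.** A state $q$ *follows from* $J\subseteq Q$ if, for some $p\in J$ and $a\in\Sigma$, one of the following holds:

- **(B)** $p\xrightarrow{!a}q$;
- **(R)** $p\xrightarrow{?a}q$, and $s\xrightarrow{!a}s'$ for some $s\in J$ and $s'\in Q$.

Starting from $I$, add one new state that follows from the current set, and repeat for as long as possible. This gives a chain
$$I=S_0\subset S_1\subset\dots\subset S_m=S,$$
and $S$ contains every state that follows from $S$. For each addition, fix the rule and the transitions that justify it. Let $b$ and $r$ be the numbers of additions by (B) and (R), so that
$$b+r=m\le n=|Q\setminus I|.$$

Algorithm 1 of [3] is this procedure with priority given to (B). Its extra test $s'\in J$ in (R) holds automatically when (B) can add nothing.

## 3. The upper bound

**Proposition 1.** *Let $k\geq1$ and $f_1,\dots,f_k\in S$, with repetitions allowed. There is a lossy execution with $k+r$ nodes and at most $b(k+r)+r$ steps in which $k$ distinct nodes $v_1,\dots,v_k$ end in $f_1,\dots,f_k$.*

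**Proof.** For $i=m,m-1,\dots,0$, we build a lossy run $\rho_i$ that starts in $S_i$ and in which each $v_j$ ends in $f_j$. Then $\rho_0$ is the required execution.

Let $\rho_m$ be the run with no steps on $k$ isolated nodes labelled $f_1,\dots,f_k$.

Suppose $\rho_i$ is given, with $i\ge1$. Let $q$ be the state in $S_i\setminus S_{i-1}$, and let $X$ be the set of nodes that start $\rho_i$ in $q$. All other nodes already start in $S_{i-1}$. Let $p\in S_{i-1}$ be as in the rule that added $q$. Make the nodes of $X$ start in $p$ instead, and continue according to that rule.

**(B)** Each node of $X$ in turn takes $p\xrightarrow{!a}q$, and its message is lost. We are now in the first configuration of $\rho_i$. Replay $\rho_i$.

**(R)** Add one node $h$, starting in $s\in S_{i-1}$ and adjacent exactly to $X$. In the first step, $h$ takes $s\xrightarrow{!a}s'$ and the message is delivered, with every node of $X$ taking $p\xrightarrow{?a}q$. The old nodes now form the first configuration of $\rho_i$. Replay $\rho_i$ on them. Whenever a message is delivered to $h$, it takes any matching reception, which exists by completeness. Since $h$ never sends again, it does not affect the replay.

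This defines $\rho_{i-1}$.

Each of the $r$ stages of type (R) adds one node and one step. Each of the $b$ stages of type (B) adds no node and at most one step per node. So $\rho_0$ has $k+r$ nodes and at most $b(k+r)+r$ steps. ∎

**Proof of parts 1 and 2 of the Theorem.** Suppose all nodes are in states of $S$ before a step. The new state of the sender follows from $S$ by (B), and the new state of each receiver follows from $S$ by (R). Hence no execution, under either semantics, leaves $S$. A coverable set $F$ therefore meets $S$.

Conversely, let $f_1\in F\cap S$. Proposition 1 with $k=1$ gives a lossy covering execution, and hence a reconfigurable one. It has $r+1\le n+1$ nodes. Since $b+r\le n$, its number of steps is at most
$$b(r+1)+r=(b+r)+br\le n+\lfloor n^2/4\rfloor. \qquad ∎$$

## 4. The lower bound

The chain protocol of [3, Theorem 3.8] alternates two kinds of link. We use the same two kinds and the same "last sender" argument, but put all links of the first kind at the front. The result matches Proposition 1 exactly.

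Given $b,r\ge0$, let $n=b+r$. The protocol $P_{b,r}$ has states $0,1,\dots,n$, the single initial state $0$, distinct letters $c,a_b,\dots,a_{n-1}$, and transitions
$$j\xrightarrow{!c}j+1\quad(0\le j<b),$$
$$j\xrightarrow{!a_j}j\quad\text{and}\quad j\xrightarrow{?a_j}j+1\quad(b\le j<n).$$
All unspecified receptions are self-loops.

Saturation adds $1,\dots,b$ by (B) and then $b+1,\dots,n$ by (R). So state $n$ is coverable under both semantics.

**Proposition 2.** *A reconfigurable execution of $P_{b,r}$ that ends with at least $k\ge1$ nodes in state $n$ has at least $k+r$ nodes and at least $b(k+r)+r$ steps.*

**Proof.** A node changes state only by moving from some $j$ to $j+1$. Some node reaches $n$, so each of the $r$ letters $a_j$ is broadcast at least once.

The sender of the last $a_j$ is in state $j$ just after sending it. It can leave $j$ only by receiving a later $a_j$, so it ends in $j$. The final configuration thus has a node in each of $b,\dots,n-1$, as well as $k$ nodes in $n$.

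Each of these $k+r$ nodes broadcast $c$ exactly $b$ times on its way from $0$ to $b$. Together with the broadcasts of the $a_j$, this makes at least $b(k+r)+r$ steps. ∎

**Proof of part 3 of the Theorem.** Take $F=\{n\}$ and $k=1$. The protocol $P_{0,n}$ requires $n+1$ nodes. The protocol $P_{\lfloor n/2\rfloor,\lceil n/2\rceil}$ requires $n+\lfloor n^2/4\rfloor$ steps and $\lceil n/2\rceil+1$ nodes. ∎

## 5. Comparison with the original proof

**What is removed.** The proof in [3] extends an execution at its end. A sender added there needs a past that brings it to the right state, and its message must not displace nodes that are still needed. For the lossy semantics this takes two nested inductions.

- The inner one is a copycat lemma [3, Proposition 3.6]. It duplicates a node along an entire execution while controlling the neighbours and broadcasts of the copy.
- The outer one [3, Lemma 3.7] keeps a "main" node in every state found so far. Its invariant says that no main node has delivered a message and that all neighbours of main nodes are retired. Its reception case makes two copies, joins them by an edge, and checks that the edge does not disturb the past.

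A sender added at the *start* of a run has no past, its neighbours can be chosen freely, and afterwards it only listens. The copycat lemma, the main and retired nodes, and the invariant on the graph all become unnecessary. The one remaining induction records only where the run starts and where the target nodes end.

**Simultaneous covering is retained.** The proof in [3] also covers all of $S$ at once, with at most $2|Q|-|I|$ nodes. Proposition 1 gives this when $f_1,\dots,f_k$ enumerate $S$, since then
$$k+r=|I|+b+2r\le 2|Q|-|I|.$$
As in [3], each node broadcasts at most $m$ times, because it gains at most one broadcast per stage. It delivers at most one message, at the stage that creates it. The length is therefore at most $2|Q|^2$.

**Credit.** Saturation is due to [4], and adding one state at a time is from [3]. So is the use of lost messages for private moves and of senders that deliver only once. Our change is the order in which such an execution is built.

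Backward reasoning is classical for coverability [1]. For reconfigurable networks, it is used in [4] and [2] to realise symbolic paths in more general reachability problems, with much larger bounds and without a fixed graph. The additive form of the bound $k+r$ has an analogue in the Pruning Theorem for immediate observation nets [6].

**Scope.** The paper [3] has two further results. One compares the succinctness of the two semantics, and we do not treat it. The other concerns the complexity of covering with a prescribed number of nodes. The appendix explains why it does not follow from the main theorem.

## Appendix. Covering with a prescribed number of nodes

Nothing above depends on this appendix.

The problem MinCover asks whether $F$ can be covered with a given number of nodes. In [3, Theorem 5.1], its membership in NP is deduced from the quadratic length bound. But the short execution may use more nodes than the given number. The following standard type of reduction shows that membership in NP would imply NP = PSPACE. The NP-hardness proof in [3] is unaffected.

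**Proposition 3.** *MinCover is PSPACE-hard under both semantics.*

**Proof.** It is PSPACE-complete to decide whether given deterministic finite automata $A_1,\dots,A_t$ over an alphabet $\Gamma$ accept a common word [7]. Add a loop labelled by a new letter $\#$ at each accepting state. Build a protocol with $t+1$ disjoint components as follows, where each $\bullet$ is a fresh state and unspecified receptions are self-loops.

- Component $0$ has initial state $z$ and the target state $f$. It has a path $z\xrightarrow{!(x,1)}\bullet\xrightarrow{?(x,t+1)}z$ for each $x\in\Gamma$, and a path $z\xrightarrow{!(\#,1)}\bullet\xrightarrow{?(\#,t+1)}f$.
- Component $i$, for $1\le i\le t$, is $A_i$ with each transition $u\xrightarrow{x}u'$ replaced by $u\xrightarrow{?(x,i)}\bullet\xrightarrow{!(x,i+1)}u'$. Its initial state is that of $A_i$.

Suppose all the automata accept $w$. Take the complete graph with one node per component, and pass the letters of $w\#$ around the cycle $0,1,\dots,t,0$. This covers $f$ with $t+1$ nodes, without losses or reconfiguration.

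Conversely, suppose $f$ is covered with $t+1$ nodes. The messages $(\#,t+1),(\#,t),\dots,(\#,1)$ must all be sent, so there is exactly one node in each component. Initially only the node in component $0$ can broadcast. After each broadcast the sender must wait, and only the next node on the cycle can react. If that node does not react, no further step is possible. So the execution passes the letters of some word $w\#$, with $w\in\Gamma^*$, around the whole cycle. Every $A_i$ then accepts $w$. ∎

## References

[1] P. A. Abdulla, K. Čerāns, B. Jonsson and Y.-K. Tsay. General decidability theorems for infinite-state systems. *LICS*, 1996.

[2] A. R. Balasubramanian, L. Guillou and C. Weil-Kennedy. Parameterized analysis of reconfigurable broadcast networks. *FoSSaCS*, 2022. arXiv:2201.10432.

[3] N. Bertrand, P. Bouyer and A. Majumdar. Reconfiguration and message losses in parameterized broadcast networks. *Logical Methods in Computer Science* 17(1), 23:1–23:19, 2021. arXiv:1912.07042. Conference version in *CONCUR*, 2019.

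[4] G. Delzanno, A. Sangnier, R. Traverso and G. Zavattaro. On the complexity of parameterized reachability in reconfigurable broadcast networks. *FSTTCS*, 2012.

[5] G. Delzanno, A. Sangnier and G. Zavattaro. Parameterized verification of ad hoc networks. *CONCUR*, 2010.

[6] J. Esparza, M. Raskin and C. Weil-Kennedy. Parameterized analysis of immediate observation Petri nets. *Petri Nets*, 2019. arXiv:1902.03025.

[7] D. Kozen. Lower bounds for natural proof systems. *FOCS*, 1977.
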